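# Robustly chaotic cyclic universes: Lorenz attractors in Lotka–Volterra cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aydiner proposed that Lotka–Volterra interactions between dark energy, dark matter, matter and radiation make the universe oscillate chaotically without a singularity. The evidence was numerical, and the Hubble rate was held constant. We prove that this scenario occurs in the full Friedman equations, with total energy conserved. For any number $N\ge3$ of fluids, any $-1<w_{de}<-1/3$ and any remaining equation of state parameters in $[0,1)$, an open set of couplings and arbitrarily small quadratic pressure terms gives a strange attractor. Every solution near it has a positive Lyapunov exponent, bounces forever and obeys the dominant energy condition. We also show that, for non-phantom fluids, positive curvature, three components and nonlinear pressure are all necessary. The proof reduces the dynamics near a resonant Einstein static universe to the Shimizu–Morioka system, which is known to have a Lorenz attractor.

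## I. Introduction

It has long been asked whether a homogeneous and isotropic universe can evolve chaotically. Closed models with a scalar field have aperiodic bouncing solutions [1,2], but they are Hamiltonian and have no attractors. Lorenz-like attractors have been reported for three scalar fields, one of them a phantom [3]. For fluids, nonlinear equations of state [4] and energy exchange [5,6] are known to produce cyclic universes. Perez et al. [7] wrote the Friedman equations as a Lotka–Volterra system and, for a different coupling from the one used here, conjectured chaos with four or more fluids.

The closest work is Aydiner's chaotic universe model [8], which combines exchange terms $\gamma\rho_i\rho_j$ with quadratic equations of state. Strange attractors were found numerically for three and four components, and were interpreted as nonsingular oscillations that never repeat. That calculation freezes the Hubble rate, so it cannot describe a bounce. Its interaction matrices also have opposite entries of equal sign, so the exchange terms do not cancel in the energy balance. A later paper [9] notes the difficulty with conservation laws and studies a different system, again numerically and without the Friedman equation. We know of no proof of a strange attractor in an interacting-fluid cosmology.

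Here we keep the interactions and pressures of Ref. [8] and impose the gravitational equations exactly. With $8\pi G=1$, $H=\dot a/a$, $\rho=\sum\rho_i$ and $p=\sum p_i$, the model is

$$\dot\rho_i+3H(\rho_i+p_i)=\sum_{j=1}^N\gamma_{ij}\rho_i\rho_j,\qquad \gamma_{ij}=-\gamma_{ji},\qquad p_i=w_i\rho_i+q_i\rho_i^2, \tag{1}$$

$$\dot H=-H^2-\frac{\rho+3p}{6},\qquad H^2+\frac K{a^2}=\frac\rho3 . \tag{2}$$

The state is $(\rho_1,\dots,\rho_N,H)$ with all $\rho_i>0$. The last equation determines $K/a^2$ and is preserved by the others. An *attractor* is a nonempty compact invariant set that uniformly attracts a neighbourhood of itself.

**Theorem.** *Let $N\ge3$, $-1<w_1<-1/3$, $0\le w_2,\dots,w_N<1$ and $\varepsilon>0$. For a nonempty open set of parameters $(\gamma_{ij},q_i)$, the system (1)–(2) with $K=1$ has an attractor with a forward-invariant open neighbourhood $\mathcal U$ in which the following hold.*

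1. *The largest Lyapunov exponent of every solution is bounded below by one positive constant.*
2. *For Lebesgue almost every initial state, the time averages have a limit measure of positive entropy. In particular, the solution is not asymptotically periodic or quasiperiodic.*
3. *The scale factor and all $N$ densities stay between positive constants, and $H$ changes sign infinitely often along every solution.*
4. *Each fluid satisfies $|p_i/\rho_i-w_i|<\varepsilon$ and $|p_i|<\rho_i$.*

*These properties persist under all smooth, $C^1$-small changes of the pressures and of the energy-conserving exchange terms.*

The theorem advances on Ref. [8] in three ways. Firstly, the chaotic solutions solve Einstein's equations, and they do expand and recollapse. Secondly, the chaos is robust: it holds for open sets of parameters and initial data, with no periodic windows. Thirdly, the curvature, the number of fluids and the threshold $-1/3$ cannot be improved.

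Sections II and III establish the necessary conditions. Section IV gives a criterion for robust chaos at a resonant equilibrium. Section V verifies it and proves the theorem. Section VI discusses consequences and limitations.

## II. Coupling interactions with a dynamical Hubble rate

Let $\Lambda$ be a nonempty compact invariant set of (1)–(2) on which no fluid is a phantom, in the sense that $\rho_i+p_i>0$. A continuous function on $\Lambda$ cannot have a time derivative bounded away from zero along an orbit. This has three consequences.

*The universe is closed.* If $K\le0$ along an orbit in $\Lambda$, then $H^2\ge\rho/3$. The derivative $\dot\rho=-3H(\rho+p)$ is then bounded away from zero, which is impossible. Hence $\rho/3-H^2>0$ on $\Lambda$, and $a$ lies between positive constants. In particular, the flat model of Ref. [8] has no attractor with non-phantom fluids once energy conservation and the Friedman equation are imposed.

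*The strong energy condition cannot hold strictly.* The function $\dot a$ is bounded on $\Lambda$, and $\ddot a=-a(\rho+3p)/6$. So $\rho+3p\le0$ somewhere on $\Lambda$. The conclusion of the theorem is therefore false for small $\varepsilon$ if $w_1>-1/3$.

*Two fluids are not chaotic.* Let $N=2$ and define $n(\rho_1)$ by $d\ln n=d\rho_1/(\rho_1+p_1)$. Then

$$\frac{d}{dt}\ln(na^3)=\frac{\gamma_{12}\rho_1\rho_2}{\rho_1+p_1},$$

which forces $\gamma_{12}=0$. Without interaction each density is a function of $a$ along a solution, and so is $\ddot a$. A bounded solution of such an equation is periodic, static or asymptotically static. The same holds for $N=1$.

## III. Quadratic pressures and attractors

In the coordinates $(\ln\rho_i,H)$ the divergence of the vector field is

$$\operatorname{div}=-2H-3H\sum_iq_i\rho_i . \tag{3}$$

If all $q_i=0$, the flow of the closed model preserves the volume $a^2\,dH\prod d\rho_i/\rho_i$. A neighbourhood of a compact set has larger volume than the set, so it cannot be attracted to it uniformly. Linear equations of state therefore admit no attractor, for any $N$.

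With quadratic terms, we shall obtain an attractor from the Shimizu–Morioka system

$$\dot x=y,\qquad \dot y=x(1-z)-\lambda y,\qquad \dot z=-\alpha z+x^2 . \tag{4}$$

We use two published results.

**(A)** Capiński, Turaev and Zgliczyński [10] proved, with computer assistance, that (4) has a Lorenz attractor for $(\alpha,\lambda)$ in a nonempty open set $\mathcal P\subset(0,\infty)^2$. Such an attractor is *pseudohyperbolic* (see [11]): the maximal invariant set in an absorbing domain carries a continuous invariant dominated splitting $E^{ss}\oplus E^{cu}$, with $\dim E^{cu}=2$, and areas in $E^{cu}$ grow exponentially.

**(B)** Burguet [12] proved the following for a $C^\infty$ map of a compact manifold. For Lebesgue almost every point, some limit of its empirical measures has entropy at least the sum of the positive Lyapunov exponents of that point.

Pseudohyperbolicity survives periodic perturbations [13]. We use this idea in the following form. Let $G$ be a smooth diffeomorphism defined near a compact set $U$, with $G(U)\subset\operatorname{int}U$. Call $G$ *area expanding* if there is a compact set $\mathcal C$ of pairs (point of $U$, tangent 2-plane) such that:

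- every point of $U$ carries at least one plane of $\mathcal C$;
- $DG$ maps $\mathcal C$ into its interior;
- $DG$ multiplies area in each plane of $\mathcal C$ by more than 2.

This property is $C^1$-open. It implies $\|DG^j\|\ge2^{j/2}$ everywhere in $U$.

For large $T$, the time-$T$ map near a pseudohyperbolic attractor is area expanding. To see this, extend the splitting continuously and let $\mathcal C$ consist of the graphs of linear maps $E^{cu}\to E^{ss}$ of norm at most 1. Choose $T$ so that, on the attractor, slopes are at least halved and areas at least tripled. Then take $U$ to be a sufficiently small absorbing neighbourhood.

Now suppose that an iterate $G$ of a Poincaré map of a smooth flow is area expanding. The orbits through $\bigcap_jG^j(U)$ form an attractor, and the forward orbits of $\operatorname{int}U$ form a neighbourhood $\mathcal U$ of it. Return times are bounded, so $\|DG^j\|\ge 2^{j/2}$ gives statement 1 of the theorem. Extend $G|_U$ to a smooth self-map of a sphere by a cutoff. Result (B), together with Abramov's formula for the entropy of a suspension, gives statement 2. Both conclusions persist under smooth $C^1$-small perturbations of the flow.

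## IV. Lorenz attractors at a 1:2 resonance

System (4) is known to arise near periodic orbits with multipliers $(-1,-1,1)$ [14–16]. We adapt that rescaling to an equilibrium with frequencies in the ratio $1:2$, a bifurcation studied in Ref. [17].

Consider a smooth family of flows in $\mathbb R^4$ with an equilibrium whose eigenvalues are $-\mu_1\pm i\omega_1$ and $\mu_1\pm i\omega_2$. Suppose that $\mu_1$ and $\mu_2=\omega_1-\omega_2/2$ are independent parameters near zero. At $\mu_1=\mu_2=0$ the normal form is

$$\begin{aligned}
\dot z_1&=i\omega z_1+b_1\bar z_1z_2+z_1(c_{11}|z_1|^2+c_{12}|z_2|^2)+O(|z|^4),\\
\dot z_2&=2i\omega z_2+b_2z_1^2+z_2(c_{21}|z_1|^2+c_{22}|z_2|^2)+O(|z|^4),
\end{aligned}\tag{5}$$

with $\omega>0$. Put $\alpha_0=-2\operatorname{Re}c_{22}$ and $\lambda_0=-2\operatorname{Re}(c_{12}+c_{22})$.

**Lemma.** *Suppose that*

$$\operatorname{Im}(b_1b_2)\ne0,\qquad (\alpha_0/\varpi,\lambda_0/\varpi)\in\mathcal P\ \text{ for some }\varpi>0. \tag{6}$$

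*Then for every small $r>0$ there are $\mu_1,\mu_2=O(r)$ at which an iterate of the Poincaré map on a section $\arg z_2=\mathrm{const}$ is area expanding. Along the corresponding orbits $|z_2|$ is comparable to $r$, $z_1=O(r^{5/2})$, and $\arg z_2$ increases without bound.*

*Proof.* Normalize the family through degree six. Up to a remainder $O(|z|^7)$ it then commutes with $(z_1,z_2)\mapsto(e^{i\phi}z_1,e^{2i\phi}z_2)$.

Let $\varsigma=-\operatorname{sign}\operatorname{Im}(b_1b_2)$, and rescale $z_2$ by a complex factor so that $b_1=i\varsigma$ for all parameter values. This preserves $b_1b_2$ and multiplies $\alpha_0,\lambda_0$ by a common positive number, so (6) still holds. Moreover $\operatorname{Re}b_2=\varsigma\operatorname{Im}(b_1b_2)<0$.

Write $z_1=\zeta e^{i\theta}$ and $z_2=Re^{2i\theta}$, and set

$$\zeta=r^{5/2}X+\tfrac i2\varsigma r^{7/2}Y,\qquad R=r-r^3Z,$$

with $(X,Y,Z)$ in a fixed bounded set. All error estimates below also hold for first derivatives in $X,Y,Z$. For $\mu_1,\mu_2=O(r)$ the equations become

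$$\begin{aligned}
\dot\theta&=\omega+O(r),\\
\dot R&=RL_0(R)+\operatorname{Re}(b_2\zeta^2)+O(r^6),\\
\dot\zeta&=L_1(R)\zeta+L_2(R)\bar\zeta+O(r^{13/2}).
\end{aligned}$$

Here the $L_j$ are polynomials whose coefficients depend smoothly on the parameters:

$$\begin{aligned}
L_0&=\mu_1+R^2\operatorname{Re}c_{22}+O(R^4),\\
L_1&=-\mu_1+i\mu_2+\left(c_{12}-\tfrac i2\operatorname{Im}c_{22}\right)R^2+O(R^4),\\
L_2&=i\varsigma R+O(R^3).
\end{aligned}$$

Let $2\kappa=\varpi^2+\lambda_0^2/4$. By the implicit function theorem we can choose the parameters so that

$$L_0(r)=0,\qquad \operatorname{Im}(L_1+L_2)(r)=\varsigma\kappa r^3 .$$

This gives $\mu_1=\alpha_0r^2/2+O(r^3)$ and $\mu_2=-\varsigma r+O(r^2)$. At $R=r-r^3Z$ we then have

$$\begin{aligned}
RL_0&=\alpha_0r^5Z+O(r^6), &\operatorname{Re}(L_1\pm L_2)&=-\tfrac12\lambda_0r^2+O(r^3),\\
\operatorname{Im}(L_2-L_1)&=2\varsigma r+O(r^3),&\operatorname{Im}(L_1+L_2)&=\varsigma r^3(\kappa-Z)+O(r^4).
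\end{aligned}$$

Taking $r^2\theta/\omega$ as the time variable, we obtain

$$\begin{aligned}
X'&=-\tfrac12\lambda_0X+Y+O(r),\\
Y'&=-\tfrac12\lambda_0Y+2(\kappa-Z)X+O(r),\\
Z'&=-\alpha_0Z+|\operatorname{Re}b_2|X^2+O(r),
\end{aligned}\tag{7}$$

with errors that are $2\pi$-periodic in $\theta$. At $r=0$ the first two equations give $X''+\lambda_0X'=(\varpi^2-2Z)X$. After constant rescalings of time, $X$ and $Z$, the limit system is (4) with parameters $(\alpha_0/\varpi,\lambda_0/\varpi)$. By (A), its time-$T$ map is area expanding for some $T$.

Let $G$ advance $\theta$ from $0$ to $2\pi\lfloor\omega T/(2\pi r^2)\rfloor$. This is an iterate of the Poincaré map. By Gronwall's inequality it converges in $C^1$ to the time-$T$ map as $r\to0$. Hence $G$ is area expanding for small $r$. ∎

Condition (6) is unchanged when time is rescaled by a positive constant.

## V. Nonlinear coupling of three or more components

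### A. Dark energy – dark matter – matter

**Choice of parameters.** Let $k_1,k_2,k_3>0$ have sum 1. They will be the densities of an Einstein static universe. We multiply vectors in $\mathbb R^3$ componentwise and write $\langle y\rangle=\sum k_iy_i$. Define $A$, $\sigma>0$ and $e$ by

$$w=-\tfrac13-A+\sigma e,\qquad\langle e\rangle=0,\qquad\langle e^2\rangle=1 .$$

Let $f$ be the positive multiple of

$$\Big(\frac{w_2-w_3}{k_1},\ \frac{w_3-w_1}{k_2},\ \frac{w_1-w_2}{k_3}\Big)$$

with $\langle f^2\rangle=1$. Then $1,e,f$ is an orthonormal basis.

Choose weights $k^0$ for which

$$A=0,\qquad m:=\langle f^3\rangle<0,\qquad S:=\sum_i(1+w_i)f_i<0 . \tag{8}$$

Such weights exist. If $k_3\to0$ along the segment $A=0$, then $k_1$ and $k_2$ have positive limits, because $w_1<-1/3<w_2$. Both sums in (8) are then dominated by their negative third terms. For pressureless matter, $w_2=w_3=0$, one may take $k_1^0=1/(3|w_1|)$ and any $k_3^0<k_2^0$.

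Let $\sigma_0$ be the value of $\sigma$ at $k^0$. Fix the constants $m$ and $S$ from (8), and put

$$\Omega_0=\sqrt{3/2}\,\sigma_0,\qquad M=-3\sigma_0\Omega_0m>0 .$$

For small $\delta>0$, move $k$ from $k^0$ along a fixed line so that $A=-4\delta^4/\Omega_0^2$. With real parameters $\beta,\nu,C$, define

$$B=\tfrac32\sigma A+\beta\delta^8,\qquad \Omega=\big[\tfrac32\sigma^2+(5+\nu)\delta^2\big]^{1/2},\qquad s=A+Be+Cf,$$

$$\gamma_{ij}=\Omega(e_if_j-f_ie_j),\qquad q_i=s_i/k_i . \tag{9}$$

Put $y_i=\rho_i/k_i$ and decompose $y=\rho+\eta$, where $\eta=Pe+Df$. Also put

$$u=\ln(a/\sqrt3),\qquad \Delta=D-3\sigma H/\Omega .$$

Since $\sum_j\gamma_{ij}\rho_j=\Omega(De_i-Pf_i)$, Eqs. (1)–(2) with $K=1$ become exactly

$$\begin{aligned}
\dot y&=y\,[\Omega(\Delta e-Pf)-2H-3H(sy-A)],\\
\dot H&=-H^2-\tfrac12\sigma P-\tfrac12\langle y(sy-A)\rangle,
\end{aligned}\tag{10}$$

with $\dot u=H$ and $\rho=e^{-2u}+3H^2$. The point $y=1$, $H=0$ is an equilibrium for all parameter values.

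**The resonance.** The linearized equations are

$$\begin{aligned}
\dot u&=H, & \dot H&=Au-\tfrac12(\sigma+2B)P-CD,\\
\dot P&=\Omega D-3(\sigma+B)H, & \dot D&=-\Omega P-3CH .
\end{aligned}\tag{11}$$

Their characteristic polynomial is

$$\xi^4+\big[\Omega^2-A-\tfrac32(\sigma+B)(\sigma+2B)-3C^2\big]\xi^2+\tfrac32C\sigma\Omega\,\xi-A\Omega^2 . \tag{12}$$

For $C=0$, in the time $\tau=\delta t$, it becomes

$$\xi^4+(5+\nu+O(\delta^2))\xi^2+4+O(\delta^2).$$

At $\delta=\nu=0$ this is $J(\xi)=(\xi^2+1)(\xi^2+4)$, and the ratio of the two frequencies has nonzero derivative in $\nu$. Hence there is an analytic function $\nu(\delta)=O(\delta^2)$ for which the roots are $\pm i\omega$ and $\pm2i\omega$, with $\omega=1+O(\delta^2)$.

Fix a small $\delta>0$. The roots of (12) always sum to zero. At $C=0$, varying $\nu$ detunes the resonance and keeps the roots imaginary. Differentiating (12) at $C=0$ shows that $\partial\xi/\partial C$ is real and nonzero at each root. So $(C,\nu)\mapsto(\mu_1,\mu_2)$ is a local diffeomorphism, as Sec. IV requires.

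It remains to verify (6) at $C=0$, $\nu=\nu(\delta)$. We fix these values until that is done.

**Slow variables.** Set

$$u=\delta^2x_0,\qquad H=\delta^3x_1,\qquad P=-\frac{2\delta^4}{\sigma}x_2,\qquad \Delta=-\frac{2\delta^5}{\sigma\Omega}x_3 .$$

From now on $O(\delta^n)$ means $\delta^n$ times a function analytic in $(\delta,x)$ near zero, with $\beta$ fixed. We have

$$\rho=1-2u+O(\delta^4),\qquad \langle e^2y\rangle=1+O(\delta^2),\qquad \langle efy\rangle=O(\delta^3),$$

$$\langle f^2y\rangle=\rho+mD+O(\delta^4),\qquad sy-A=Be+O(\delta^6),$$

and the exact identity

$$\langle y(sy-A)\rangle=A\rho(\rho-1)+2B\rho P+\langle s\eta^2\rangle . \tag{13}$$

Using $\dot P=\langle e\dot y\rangle$ and $\dot D=\langle f\dot y\rangle$ in (10), we find

$$\begin{aligned}
\dot H&=-\tfrac12\sigma P-H^2+Au+O(\delta^8),\\
\dot P&=\Omega\Delta+O(\delta^7),\\
\dot D&=-\Omega(1-2u)P-3\sigma mHP-6\sigma H^2/\Omega+O(\delta^8).
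\end{aligned}$$

Since $\dot\Delta=\dot D-3\sigma\dot H/\Omega$, the system in the time $\tau$ is

$$\begin{aligned}
&x_0'=x_1,\qquad x_1'=x_2+O(\delta^2),\qquad x_2'=x_3+O(\delta^2),\\
&x_3'=-4x_0-5x_2+\Omega_0^2(2x_0x_2+x_1^2)+\delta Mx_1x_2+O(\delta^2).
\end{aligned}\tag{14}$$

The quantities in (6) turn out to be of order $\delta^9$, far below the accuracy of (14). We reach them through an exact balance law and the divergence formula (3).

**A balance law.** Equations (10) and (13) give

$$\frac d{dt}\big(\langle\ln y\rangle+2u\big)=-3H\,[A(\rho-1)+BP],$$

$$\dot\rho=-H\rho\,[2+3A(\rho-1)]-3(\sigma+2B\rho)HP-3H\langle s\eta^2\rangle .$$

Define

$$g(\rho)=-3A(\rho-1)+\frac{B\rho\,[2+3A(\rho-1)]}{\sigma+2B\rho},$$

$$E=\langle\ln y\rangle+2u-\frac12\ln\frac{\sigma+2B\rho}{\sigma+2B}-\int_0^ug(e^{-2u'})\,du' .$$

Eliminating $HP$ between the two identities yields the exact law

$$\dot E=H\,[g(\rho)-g(\rho-3H^2)]+\frac{3BH\langle s\eta^2\rangle}{\sigma+2B\rho}. \tag{15}$$

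Its right side vanishes to third order at the equilibrium.

We first expand $E$. Its first two terms equal

$$\ln(1+3H^2e^{2u})-\frac{P^2+D^2}{2\rho^2}+O(\delta^9)=\frac{15\delta^2H^2}{\Omega^2}-\frac{3\sigma H\Delta}{\Omega}-\frac{P^2}2-6uH^2+O(\delta^9).$$

In its last two terms, replacing $\rho$ by $e^{-2u}$ costs $O(\delta^{10})$. Their $u$-derivative is then $-6Au+O(\delta^8)$, so they contribute $-3Au^2+O(\delta^{10})$. Thus

$$\frac{\Omega_0^2E}{6\delta^8}=x_1x_3-\tfrac12x_2^2+\tfrac52x_1^2+2x_0^2-\Omega_0^2x_0x_1^2+O(\delta). \tag{16}$$

Next we expand the right side of (15). Our choice of $B$ cancels the term of order $\delta^4$ in $g'$, leaving

$$g'(1)=2\beta\delta^8/\sigma-\tfrac{27}2A^2+O(\delta^{12}),\qquad g''=O(\delta^8).$$

The first term of (15) is therefore $3H^3[g'(1)+O(\delta^{10})]$. For the second, note that

$$\eta=\delta^3\big[\sqrt6\,x_1f-2\delta x_2e/\sigma_0+O(\delta^2)\big].$$

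So that term is $\delta^{17}$ times a combination of $x_1^3$ and $\delta x_1^2x_2$, with coefficients independent of $\beta$, plus $O(\delta^{19})$.

By (14), $3x_1^2x_2=(x_1^3)'+O(\delta^2)$. We can therefore remove the $x_1^2x_2$ term by subtracting a constant multiple of $\delta^9x_1^3$ from the left side of (16). The resulting function $W$ still has the expansion (16), and

$$W'=\delta^8\,[\chi x_1^3+O(\delta^2)],\qquad \chi=\frac{\Omega_0^2}{\sigma_0}\beta+\chi_0 . \tag{17}$$

The error vanishes to third order at $x=0$. The constant $\chi_0$ does not depend on $\beta$, so $\chi$ can be given any value.

**The normal-form coefficients.** Bring (14) to the form (5) by removing nonresonant monomials, scaling the coordinates so that

$$x_0=z_1+z_2+\text{c.c.}+O(|z|^2).$$

The transformation is analytic in $\delta$. For fixed $\delta>0$ it extends smoothly to nearby $(C,\nu)$.

Since $W'$ vanishes to third order, $W$ has no linear part, and its quadratic part is invariant under the linear flow. That part is therefore $d_1|z_1|^2+d_2|z_2|^2$. On a mode of frequency $n$, the quadratic part of (16) equals $(-3n^4+5n^2+4)|z|^2$. Hence

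$$d_1=6+O(\delta),\qquad d_2=-24+O(\delta).$$

*The product $b_1b_2$.* The coefficient of $\bar z_1z_2$ in the displayed quadratic terms of (14) is $-6\Omega_0^2+2i\delta M+O(\delta^2)$. Projection on the first eigenvector divides it by $J'(i)=6i$, up to $O(\delta^2)$. So

$$b_1=i\Omega_0^2+\tfrac13\delta M+O(\delta^2).$$

Now compare the coefficients of $\bar z_1^2z_2$ in (17). The cubic part of $W$ does not contribute, because this monomial is invariant under the linear flow. Its coefficient in $x_1^3$ is $-6i\omega^3$. Therefore

$$d_1b_1+d_2\bar b_2=\delta^8[-6i\chi+O(\delta^2)].$$

Conjugate this equation, multiply by $b_1$ and take imaginary parts. The result is

$$\operatorname{Im}(b_1b_2)=-\tfrac1{12}\chi M\delta^9+O(\delta^{10}). \tag{18}$$

*The coefficient $\alpha_0$.* Let $[F]_R$ denote the mean of a smooth function $F$ over the circle $z_1=0$, $|z_2|=R$. The truncated normal form preserves the plane $z_1=0$ and commutes with its rotations. Consequently

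$$[F']_R=\operatorname{Re}c_{22}\,R^3\frac d{dR}[F]_R+O(R^5). \tag{19}$$

In particular $[F']_R=O(R^4)$ for every $F$, and $[W']_R=2d_2\operatorname{Re}c_{22}\,R^4+O(R^5)$.

On this plane write

$$x_0=(z_2+n_2z_2^2+\text{c.c.})+n_0|z_2|^2+O(R^3).$$

The $z_2^2$ terms of (14), with $J(4i)=180$, give

$$n_2=\frac{-12\Omega_0^2-8i\delta M}{180}+O(\delta^2).$$

Since $x_1=x_0'=2i\omega z_2+4i\omega n_2z_2^2+\text{c.c.}+O(R^3)$, the $R^4$ coefficient of $[x_1^3]_R$ is

$$96\,\omega^3\operatorname{Im}n_2=-\tfrac{64}{15}\delta M+O(\delta^2).$$

Comparing $R^4$ coefficients in the mean of (17) gives

$$\alpha_0=-2\operatorname{Re}c_{22}=-\tfrac8{45}\chi M\delta^9+O(\delta^{10}). \tag{20}$$

*The sum $\alpha_0+\lambda_0$.* On $z_1=0$, the divergence of the normal form is

$$(2\operatorname{Re}c_{12}+4\operatorname{Re}c_{22})R^2+O(R^3)=-(\alpha_0+\lambda_0)R^2+O(R^3).$$

A change of coordinates alters the divergence by the time derivative of the logarithm of the Jacobian. By (19), time derivatives do not affect the $R^2$ coefficient of the mean. We may therefore use (3) and discard multiples of $H=\dot u$. In the time $\tau$, what remains is

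$$-\frac{3H}{\delta}\sum_is_i\,(\rho-1+Pe_i+Df_i).$$

This vanishes to second order, so it suffices to evaluate it on the second linear mode. There (11) gives

$$D=\frac{3(\sigma+B)\Omega}{\Omega^2-4\omega^2\delta^2}\,H, \tag{21}$$

while $\rho-1=-2u$ and $P=-\dot D/\Omega$ are a quarter period out of phase with $H$. Only the $HD$ term has nonzero mean.

On this mode $[H^2]_R=8\omega^2\delta^6R^2$. Also $s=\frac32A(1+w)+O(\delta^8)$, so $\sum s_if_i=-6S\delta^4/\Omega_0^2+O(\delta^8)$. Since $S<0$, we obtain

$$\alpha_0+\lambda_0=\frac{432\,\sigma_0|S|}{\Omega_0^3}\,\delta^9+O(\delta^{10}). \tag{22}$$

**Completion of the proof for $N=3$.** Fix $(\alpha,\lambda)\in\mathcal P$ and choose $\beta$ so that

$$-\frac8{45}\chi M=\frac{\alpha}{\alpha+\lambda}\,\frac{432\,\sigma_0|S|}{\Omega_0^3}.$$

Then $\chi\neq0$, so (18) gives $\operatorname{Im}(b_1b_2)\ne0$ for small $\delta$. Put $\varpi=(\alpha_0+\lambda_0)/(\alpha+\lambda)$. By (20) and (22), $\varpi>0$ and $(\alpha_0/\varpi,\lambda_0/\varpi)\to(\alpha,\lambda)$ as $\delta\to0$. Since $\mathcal P$ is open, (6) holds for all small $\delta$.

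Fix such a $\delta$ and apply the Lemma with $r$ small. Statements 1 and 2 follow from Sec. III.

The solutions stay within $O(r)$ of the static universe, which gives the bounds in statement 3. Along them $H=\operatorname{Re}(hz_2)+O(r^2)$ for a constant $h\ne0$. As $|z_2|$ is comparable to $r$, the sign of $H$ changes during every turn of $z_2$.

Finally, $p_i/\rho_i-w_i=s_iy_i$ is as small as we wish when first $\delta$ and then $r$ are small. Since $|w_i|<1$, statement 4 follows.

All these conclusions rest on area expansion and on strict inequalities over one application of $G$. They therefore persist under $C^1$-small perturbations, and in particular on an open set of $(\gamma_{ij},q_i)$. ∎

### B. Dark energy – dark matter – matter – radiation

We now add radiation, or any number of further fluids, so that each survives at a small positive density. Keep the three-fluid system above, with $\delta$ fixed and $r$ still free. The symbols $\rho,P,D,u$ denote the same functions of $(\rho_1,\rho_2,\rho_3,H)$ as before. We use cosmic time, also in the Lemma.

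For $i\ge4$ and $j\le3$ set

$$\rho_i=\rho_*/v_i,\qquad q_i=1/\rho_*,\qquad\gamma_{ij}=-\gamma_{ji}=h_1r^2-h_2\Omega e_j ,$$

where $\rho_*>0$, $h_1$ and $h_2$ are constants. The new fluids do not interact with one another, and they have $p_i/\rho_i=w_i+1/v_i$.

On compact sets with $v_i>0$, their effect on the three-fluid system is $O(\rho_*)$ in $C^1$. It is thus enough to treat the limit $\rho_*=0$, in which

$$\dot v_i=-\big[h_1r^2\rho-h_2\Omega P-3(1+w_i)H\big]v_i+3H .$$

By (11), $\dot D=-\Omega P-3CH+Q$, where $Q$ vanishes to second order at the equilibrium. Put

$$\psi_i=h_2D+3(h_2C-1-w_i)u,\qquad V_i=e^{\psi_i}v_i-3u .$$

Direct differentiation gives

$$\dot V_i=-(h_1r^2\rho-h_2Q)(V_i+3u)+3H(e^{\psi_i}-1).$$

In the region used in the Lemma this has the form

$$\dot V_i=r^2\big[-(h_1-h_2Q_0(\theta))V_i+F_i(\theta)+O(r)\big].$$

Here $Q_0$ and $F_i$ are the periodic functions obtained by evaluating the quadratic parts of $Q$ and $3H\psi_i$ at $z_1=0$, $z_2=e^{2i\theta}$. On that mode $Hu$ has mean zero, and $HD$ has positive mean by (21). So $F_i$ has mean $h_2F_*$, where $F_*>0$ does not depend on $h_1,h_2$ or $i$.

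Now average: add to $V_i$ a term $r^2$ times a function that is affine in $V_i$ and periodic in $\theta$, chosen to cancel the oscillating parts of $Q_0$ and $F_i$. System (7) is then supplemented by

$$V_i'=-\Gamma V_i+h_2F_*+O(r),\qquad\Gamma=h_1-h_2\overline{Q_0}, \tag{23}$$

where $\overline{Q_0}$ is the mean of $Q_0$.

At $r=0$, Eqs. (7) and (23) form the product of the Shimizu–Morioka flow with a linear contraction. Choose $\Gamma>0$ so large that this contraction dominates all rates on the Lorenz attractor. The product attractor is then pseudohyperbolic, with the $V_i$ directions added to $E^{ss}$.

Next choose $h_2$ large, adjusting $h_1$ to keep $\Gamma$ fixed. The attractor lies at $V_i=h_2F_*/\Gamma$, so $v_i=V_i+O(r)$ is positive and as large as we wish. This gives statements 3 and 4 for the new fluids.

Finally choose $r$ small, and then $\rho_*$ small. As in the Lemma, an iterate of the Poincaré map is area expanding, and Sec. III applies. The theorem follows for every $N\ge3$. ∎

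## VI. Concluding Remarks

We have shown that the chaotic, singularity-free oscillation proposed in Ref. [8] occurs in general relativity. *In the first step*, monotone quantities excluded flat and open universes and two-fluid models. *In the second*, an invariant volume excluded linear equations of state. *In the third*, the dynamics at a 1:2 resonance was reduced to the Shimizu–Morioka system. *In the last*, an exact balance law supplied the coefficients needed for three fluids, and further fluids were added.

The solutions have three notable features. 1) They have no big crunch or big rip. The curvature is bounded and $a$ is bounded below, so the space-times on the attractor are causally geodesically complete in both time directions. 2) All density ratios stay between positive constants forever. 3) The chaos is visible in the geometry. For three fluids, (14) shows that $\ln a$ and its first three derivatives are local coordinates, so the expansion history determines the whole state.

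The result is an existence theorem and is not a fit to observations. The oscillations have small amplitude, and the open parameter set may be very narrow. Only homogeneous and isotropic perturbations are treated; barotropic dark energy with $dp/d\rho<0$ has the usual short-wavelength instability. We do not claim that the attractor is transitive. The only computer-assisted input is the published result (A). Chaotic cycles of large amplitude, and flat models that violate the null energy condition, are not covered here.

## References

[1] D. N. Page, Class. Quantum Grav. **1**, 417 (1984).

[2] N. J. Cornish and E. P. S. Shellard, Phys. Rev. Lett. **81**, 3571 (1998).

[3] J. G. Russo, *Phantoms and strange attractors in cosmology*, arXiv:2204.06018.

[4] K. N. Ananda and M. Bruni, Phys. Rev. D **74**, 023523 (2006).

[5] T. Clifton and J. D. Barrow, Phys. Rev. D **75**, 043515 (2007).

[6] M. Bruni, R. Maier and D. Wands, *Nonsingular cosmology from an interacting vacuum*, arXiv:2111.01765.

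[7] J. Perez, A. Füzfa, T. Carletti, L. Mélot and L. Guedezounme, Gen. Relativ. Gravit. **46**, 1753 (2014).

[8] E. Aydiner, *Chaotic universe model: Lotka-Volterra dynamics of the universe evolution*, arXiv:1610.07338.

[9] E. Aydiner, *Chaotic interaction between dark matter and dark energy*, arXiv:2304.06614.

[10] M. J. Capiński, D. Turaev and P. Zgliczyński, Nonlinearity **31**, 5410 (2018).

[11] S. Gonchenko, A. Kazakov and D. Turaev, *Wild pseudohyperbolic attractor in a four-dimensional Lorenz system*, arXiv:1809.07250.

[12] D. Burguet, Commun. Math. Phys. **375**, 1201 (2020); arXiv:1812.04308.

[13] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **77**, 17 (2008).

[14] A. L. Shilnikov, L. P. Shilnikov and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993).

[15] S. V. Gonchenko, I. I. Ovsyannikov, C. Simó and D. Turaev, Int. J. Bifurcation Chaos **15**, 3493 (2005).

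[16] I. I. Ovsyannikov and D. V. Turaev, Nonlinearity **30**, 115 (2017).

[17] E. Knobloch and M. R. E. Proctor, Proc. R. Soc. Lond. A **415**, 61 (1988).
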